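\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\Nm}{N_{\mathrm{mul}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\title{On the Monotone Evolution of the Capacity-Achieving Input\\
for the Amplitude-Constrained AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the capacity-achieving input of the amplitude-constrained Gaussian channel changes with the amplitude $A$. Its nonzero support points are known to persist locally, and their number was recently shown to be nondecreasing. We prove that the motion itself is monotone: every positive support point moves strictly outward, at all amplitudes, and never falls a full spacing behind the moving boundary. We then address the conjecture of Barletta and Dytso that the probability masses at amplitude $B$ are majorized by those at any smaller amplitude $A$. For all $A<B$ we prove the conjectured inequalities up to the factor $\rme^{C(B)-C(A)}$, where $C$ is the capacity. We prove them exactly whenever $B\ge A+LA^{-1/3}$, where $L$ is an absolute constant. The excluded window has the order of the average distance between consecutive support transitions. Inside this window the conjecture remains open.
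\end{abstract}

\section{Introduction}

Consider the additive white Gaussian noise (AWGN) channel $Y=X+Z$, with $Z$ standard normal and independent of $X$. Under the constraint $|X|\le A$, its capacity is
\begin{equation}
C(A)=\max_{X:\,|X|\le A} I(X;Y).
\end{equation}
The capacity-achieving input distribution (CAID) $P_A$ is unique and symmetric, and it has finitely many support points \cite{Smith}. We list them as
\begin{equation}
A=\xi_1(A)>\xi_2(A)>\dots>\xi_{K(A)}(A)=-A .
\end{equation}
Let $\bp(A)$ be the vector of probability masses, and let $S_r(A)$ be the sum of its $r$ largest entries, with $S_0=0$ and $S_r(A)=1$ for $r\ge K(A)$.

Barletta and Dytso \cite{BD} proved that each nonzero support point has a unique local continuation in $A$, and that $K(A)$ can change only by one and only at the origin. Fan, Zou, Gao, and Wang \cite{FZGW} then proved that $K(A)$ is nondecreasing, as conjectured by Sharma and Shamai \cite{SS}. Neither result says in which direction the points move between transitions, or how the probability is redistributed among them. On the second question, \cite{BD} proposes, from numerical evidence, the majorization
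\begin{equation}\label{eq:conj}
\bp(B)\prec\bp(A),\quad\text{that is,}\quad S_r(B)\le S_r(A)\ \text{ for all } r\ge1,
\end{equation}
for all $0<A<B$. This is stronger than the monotonicity of $K$.

In this work we prove the following statements for $0<A<B$.
\begin{enumerate}
\item Every positive support point moves outward: if $\xi_k(A)>0$, then $\xi_k(B)>\xi_k(A)$.
\item No point falls a full spacing behind the boundary: $B-\xi_k(B)<A-\xi_{k+1}(A)$ for $k<K(A)$.
\item For every $r$, we have $\rme^{C(B)}\bigl(1-S_r(B)\bigr)\ge \rme^{C(A)}\bigl(1-S_r(A)\bigr)$.
\item The majorization \eqref{eq:conj} holds whenever $B\ge A+LA^{-1/3}$, for an absolute constant $L$.
\end{enumerate}
Claims 1 and 2 turn the local continuations of \cite{BD} into global monotone branches. Claims 3 and 4 prove \eqref{eq:conj} in part. We do not settle it for $A<B<A+LA^{-1/3}$.

\subsection{Past Work}

Discreteness of the CAID is due to Smith \cite{Smith}. Dytso, Yagli, Poor, and Shamai \cite{DYPS} bounded $K(A)$ by means of Karlin's oscillation theorem, and \cite{BD} refined that count by tracking multiplicities. Liu, Xu, and Xu \cite{LXX} certified the first three transitions by interval arithmetic. Firdaus, Barletta, and Dytso \cite{FBD} obtained a lower bound of order $A^{4/3}$ on $K(A)$, and the asymptotic equivalent, with its constant, was found independently in \cite{FZGW} and by Li \cite{Li}. Li also showed that, at each fixed amplitude, the masses and the spacings increase from the center to the boundary.

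The closest work to ours is \cite{FZGW}. It determines the direction of each transition, and thereby the initial growth of a newborn mass or of a newly split pair. We borrow two devices from its proof: a homotopy in the linearized optimality conditions, and the addition of a multiple of the translation mode until a coefficient cancels. That argument uses the fact that, at a transition, the translation mode has the largest possible number of zeros. At a general amplitude it may have two fewer. Our main new step, Proposition~\ref{prop:barrier}, supplies a substitute at all amplitudes between transitions.

Our proof of Claim 2 adapts to two amplitudes the comparison of the CAID with its own translates or reflections \cite{Li,FZGW}. Our proof of Claim 4 uses the large-amplitude estimates of \cite{FZGW}. To our knowledge, none of Claims 1--4 was previously known.

\subsection{Outline and Contributions}

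\begin{enumerate}
\item Section~\ref{sec:prelim} states the known results that we use and develops three zero-counting tools.
\item Section~\ref{sec:motion} concerns the locations of the support points:
\begin{itemize}
\item Section~\ref{sec:linear} linearizes the optimality conditions.
\item Section~\ref{sec:outward} proves Claim 1 (Theorem~\ref{thm:outward}).
\item Section~\ref{sec:depth} proves Claim 2 (Theorem~\ref{thm:depth}).
\end{itemize}
\item Section~\ref{sec:masses} concerns the probability masses:
\begin{itemize}
\item Section~\ref{sec:inner} proves Claim 3 (Theorem~\ref{thm:weighted}).
\item Section~\ref{sec:major} proves Claim 4 (Theorem~\ref{thm:major}). The supporting estimates are in Appendix~\ref{app:tails}.
\end{itemize}
\end{enumerate}

\subsection{Notation}

Logarithms are natural, $\phi$ is the standard normal density, and $*$ is convolution. We write $\scrS(\cdot)$ for the number of sign changes of a finite sequence, a function, or a signed measure, ignoring zeros. This number cannot increase in a pointwise limit of sequences or functions. We write $\Nm(H)$ for the number of real zeros of $H$, counted with multiplicity. Support points other than $\pm A$ are called \emph{interior}.

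\section{Preliminaries}\label{sec:prelim}

\subsection{KKT Conditions}

It is convenient to rescale the CAID. Put
\begin{equation}
W(A)=\sqrt{2\pi\rme}\,\rme^{C(A)},\qquad \mu_A=W(A)P_A,\qquad g_A=\phi*\mu_A,\qquad G_A=-\phi*\log g_A .
\end{equation}
Then $G_A$ is the Karush--Kuhn--Tucker (KKT) function of \cite{BD}.

\begin{lem}[{\cite{Smith}, \cite{BD}}]\label{lem:KKT}
The function $G_A$ is even and entire. It is nonpositive on $[-A,A]$, vanishes on the support of $P_A$, and satisfies $G_A'(A)>0$. At interior support points $G_A'=0$ and $G_A''\le0$, and the last inequality is strict at nonzero points.

The map $A\mapsto P_A$ is weakly continuous. Under a small change of $A$, each nonzero support point has a unique continuation, with continuous location and mass, and all remaining support points lie near the origin.
\end{lem}

\subsection{Known Structure of the Support}

\begin{lem}\label{lem:structure}
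The following properties hold.
\begin{enumerate}
\item \cite[Thm.~1.1]{FZGW} There are thresholds $0=\bar A_1<\bar A_2<\cdots\to\infty$ such that $K(A)=n$ if and only if $\bar A_{n-1}<A\le\bar A_n$. On each \emph{open phase} $(\bar A_{n-1},\bar A_n)$, the locations, the masses, and $C(A)$ are real analytic in $A$.
\item \cite[Prop.~4]{Li} For every $A$, the masses of the nonnegative support points increase strictly with their location. The spacings between consecutive support points increase strictly as their midpoints move away from the origin.
\end{enumerate}
\end{lem}

In particular, $S_{2k}(A)$ is the probability of the $k$ outermost pairs when $2k\le K(A)$, and
\begin{equation}\label{eq:odd}
S_{2k+1}(A)=\begin{cases}\tfrac12\bigl(S_{2k}(A)+S_{2k+2}(A)\bigr),&K(A)\ge2k+2,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is needed only for Claim 4.

\begin{lem}[{\cite[Lemma~3.1, Thms.~1.2 and 1.3]{FZGW}}]\label{lem:large}
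There are absolute constants $c,M,\alpha>0$ such that the following hold for $A\ge1$.
\begin{enumerate}
\item Every unit interval has $\mu_A$-mass at most $M$. Moreover, $g_A\le M$ and
\[
|\log g_A(y)|+|G_A(y)|\le M\bigl(1+\dist(y,[-A,A])^2\bigr).
\]
\item For $|y|\le A$, we have $|g_A(y)-1|\le M\rme^{-c(A-|y|)^{2/3}}$.
\item Consecutive support points with midpoint $y$ are at most $M(1+A-|y|)^{-1/3}$ apart.
\item $W(A)=2(A+\alpha)+O(\rme^{-cA^{2/3}})$.
\item Let $A\to\infty$, and let $x=x(A)>0$ be a support point with $1-x/A\to d\in(0,1)$. Then $\mu_A(\{x\})$ and both spacings adjacent to $x$ are asymptotic to $c_*^{-1}(A-x)^{-1/3}$, where $c_*=(3/(16\pi^2))^{1/3}$.
\end{enumerate}
\end{lem}

\subsection{Zero-Counting Techniques}

Upper bounds on zeros come from the oscillation theorem.

\begin{lem}[\cite{Karlin}]\label{lem:karlin}
Let $\lambda\ne0$ be the sum of finitely many signed atoms and a density of polynomial growth, with $\scrS(\lambda)<\infty$. Then $\phi*\lambda\not\equiv0$ and $\scrS(\phi*\lambda)\le\Nm(\phi*\lambda)\le\scrS(\lambda)$.
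\end{lem}

Lower bounds come from weak sign conditions.

\begin{lem}\label{lem:weak}
Let $H\not\equiv0$ be entire and real on $\bbR$. To each of finitely many real points $t$, attach either one sign $\sigma$ such that $\sigma H(t)\ge0$, or a pair of signs $(-\sigma,\sigma)$ such that $H(t)=0$ and $\sigma H'(t)\ge0$. Then $\Nm(H)$ is at least the number of sign changes in the resulting sequence, read from left to right.
\end{lem}

\begin{proof}
Choose a polynomial $Q$ that satisfies the same conditions with strict inequalities. For $\eta>0$, the function $H+\eta Q$ has at least the stated number of sign changes in a fixed bounded interval. Let $\eta\downarrow0$ and apply Hurwitz's theorem.
\end{proof}

The third tool concerns cumulative posterior probabilities. The determinant identity behind it is familiar from the theory of normalized totally positive bases; see \cite{CP}.

\begin{lem}\label{lem:tails}
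Let $X$ take the values $z_1<\dots<z_N$ with positive probabilities, and put $\Pi_k(y)=\Pr[X>z_k\mid X+Z=y]$ for $1\le k<N$. If $E$ is continuous on $\bbR$ and has finite limits at $\pm\infty$, then
\begin{equation}
\scrS\Bigl(E(-\infty),\int E\,\rmd\Pi_1,\dots,\int E\,\rmd\Pi_{N-1},E(\infty)\Bigr)\le\scrS(E).
\end{equation}
\end{lem}

\begin{proof}
See Appendix~\ref{app:lemtails}.
\end{proof}

\section{Motion of the Support Points}\label{sec:motion}

\subsection{Linearized KKT Conditions}\label{sec:linear}

Fix $A$ in an open phase and drop it from the notation. For a support point $x$, let $w_x=\mu(\{x\})$. For an interior one, let $D_x=-G''(x)/w_x\ge0$. Denote the positive support points by $x_1<\dots<x_m=A$.

A \emph{perturbation} is a real vector $\nu=(a_x,b_x)_x$ indexed by the support. It defines the functions
\begin{equation}
q_\nu(y)=\sum_x\bigl(a_x+b_x(y-x)\bigr)\phi(y-x),\qquad H_\nu=\phi*(q_\nu/g).
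\end{equation}
The ratio $q_\nu/g$ grows at most linearly, so $H_\nu$ is entire. For $\nu\ne0$,
\begin{equation}\label{eq:gram}
\sum_x\bigl(a_xH_\nu(x)+b_xH_\nu'(x)\bigr)=\int\frac{q_\nu^2}{g}>0 .
\end{equation}
We call $\nu$ even or odd if $q_\nu$ is. Thus $b_{-x}=-b_x$ for even $\nu$, and $b_{-x}=b_x$ for odd $\nu$.

Two perturbations are of interest. The \emph{translation mode} $T$ has $a_x=0$ and $b_x=w_x$. It is odd, with $q_T=-g'$ and $H_T=G'$. The \emph{amplitude derivative} has $a_x=\dot w_x$ and $b_x=w_x\dot x$, where a dot denotes $\rmd/\rmd A$. For it, $q_\nu=\partial_Ag$ and $H_\nu=-\partial_AG$. Differentiating the equalities in Lemma~\ref{lem:KKT} shows that the amplitude derivative solves the following system with $s=1$:
\begin{equation}\label{eq:system}
\begin{aligned}
&b_{\pm A}=\pm w_A, && H_\nu(\pm A)=sG'(A),\\
&H_\nu(x)=0, && H_\nu'(x)=-sD_xb_x\qquad\text{for interior }x .
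\end{aligned}
\end{equation}
This is the homotopy of \cite[Sec.~2.2]{FZGW}. The system is square, and by \eqref{eq:gram} its homogeneous version has only the zero solution when $s\ge0$. Hence it has a unique solution $\nu_s$ for each $s\in[0,1]$. This solution is even and continuous in $s$.

\begin{defi}
The \emph{word} of $\nu$ is obtained by reading the support from left to right and writing the two letters $(-b_x,b_x)$ if $b_x\ne0$, and the single letter $a_x$ otherwise. Zero letters are deleted.
\end{defi}

\begin{lem}\label{lem:word}
If $\nu\ne0$, then $\Nm(H_\nu)$ is at most the number of sign changes in the word of $\nu$.
\end{lem}

\begin{proof}
Place the masses $a_x/2\pm b_x/(2\varepsilon)$ at $x\pm\varepsilon$, and call the resulting measure $\lambda_\varepsilon$. For small $\varepsilon$ it has as many sign changes as the word, and $\phi*\lambda_\varepsilon\to q_\nu$. By Lemma~\ref{lem:karlin}, the word therefore bounds $\scrS(q_\nu)=\scrS(q_\nu/g)$. Apply Lemma~\ref{lem:karlin} again, to $q_\nu/g$.
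\end{proof}

We will twice use the following case of Lemma~\ref{lem:weak}, in which the signs are $-,(+,-),\dots,(+,-),+$:
\begin{equation}\label{eq:lower}
\left.\begin{array}{l}H(x)=0\text{ and }H'(x)\le0\text{ at all interior }x,\\ H(-A)\le0\le H(A),\quad H\not\equiv0\end{array}\right\}\ \Longrightarrow\ \Nm(H)\ge2K-3 .
\end{equation}

\subsection{Outward Motion}\label{sec:outward}

Assume that $K\ge3$. The \emph{central points} are $\pm x_1$ if $K$ is even, and $0$ if $K$ is odd. All other support points are \emph{outer}. Let $\nu$ be even or odd. Its \emph{outer coefficients} are the $b_x$ at the positive outer points. Its \emph{central coefficient} is $b_{x_1}$ if $K$ is even. If $K$ is odd, the central coefficient is $a_0$ for even $\nu$ and $b_0$ for odd $\nu$.

The \emph{half-word} of $\nu$ consists of the letters at the positive points, preceded by the central coefficient if $K$ is odd. It has at most $K$ letters. It is the alternating word of length $K$ ending in a positive letter exactly when the central and outer coefficients are all positive. If the half-word has $n$ sign changes, then the word has $2n$ for even $\nu$ and $2n+1$ for odd $\nu$.

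\begin{lem}\label{lem:outer}
Let $\nu$ be even or odd, with nonnegative central and outer coefficients and $b_A>0$. If $\Nm(H_\nu)\ge2K-4$, then all outer coefficients are positive.
\end{lem}

\begin{proof}
Suppose that an outer coefficient vanishes, so that the half-word has at most $K-1$ letters. If the central coefficient is positive, the first and last letters have the same signs as in the alternating word of length $K$. By parity, there are at most $K-3$ sign changes. If the central coefficient vanishes, there are at most $K-2$ letters, and again at most $K-3$ sign changes. In both cases Lemma~\ref{lem:word} gives $\Nm(H_\nu)\le2K-5$.
\end{proof}

It remains to control the central coefficient. For this we remove the central terms from the translation mode while preserving its sign properties.

\begin{prop}\label{prop:barrier}
There is an odd perturbation $T^\circ$, with coefficients $(a^\circ_x,b^\circ_x)$ and $H^\circ=H_{T^\circ}$, such that:
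\begin{enumerate}
\item $b^\circ_x=0$ at the central points, $0<b_x^\circ\le w_x$ at the outer points, and $b^\circ_{\pm A}=w_A$;
\item $H^\circ(\pm A)=\pm G'(A)$, and $H^\circ(x)=0$ at the interior points;
\item $(H^\circ)'(x)<0$ at the central points, and $(H^\circ)'(x)=-D_xw_x$ at the outer interior points.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:gram}, there is a unique perturbation $\Theta$ with $b_{\pm A}=0$ such that $H_\Theta$ vanishes on the support, $H_\Theta'=1$ at the central points, and $H_\Theta'=0$ at the other interior points. By uniqueness, $\Theta$ is odd.

The function $H_\Theta$ has double zeros at the outer interior points. It also vanishes at $\pm A$, at the central points, and at $0$. For either parity of $K$, this gives $\Nm(H_\Theta)\ge2K-3$. The word of $\Theta$ has at most $2K-2$ letters, so by Lemma~\ref{lem:word} it has exactly that many and alternates. Hence the interior coefficients $b_x$ of $\Theta$ are nonzero and have a common sign. That sign is positive by \eqref{eq:gram}.

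Let $T^\circ=T-t\Theta$, where $t>0$ is the largest value for which all $b^\circ_x\ge0$. Claims 2 and 3 hold by construction, as do $b_x^\circ\le w_x$ and $b^\circ_{\pm A}=w_A$. By \eqref{eq:lower}, $\Nm(H^\circ)\ge2K-3$. Lemma~\ref{lem:outer} then shows that the outer coefficients are positive. Some $b_x^\circ$ vanishes by the choice of $t$, so it must be the central one.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:outward}
On every open phase, each positive support point has a strictly positive derivative in $A$. If $K$ is odd, then also $\dot w_0>0$. Consequently, for every $k\ge1$, the function $\xi_k$ is continuous and strictly increasing on $(\bar A_{2k-1},\infty)$, and it tends to $0$ as $A\downarrow\bar A_{2k-1}$.
\end{thm}

\begin{proof}
The case $K=2$ is trivial, so let $K\ge3$. We show that the central and outer coefficients of $\nu_s$ are positive for all $s\in[0,1]$. At $s=1$, this is the assertion about derivatives.

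At $s=0$, the function $H_{\nu_0}$ vanishes at $\pm A$ and has $K-2$ interior double zeros. By Lemma~\ref{lem:word}, the half-word has at least $K-1$ sign changes. It is therefore alternating of length $K$. Its last letter is $w_A>0$, so all the coefficients are positive.

Suppose that positivity fails for some $s$, and take the smallest one. Write $\nu=\nu_s=(a_x,b_x)_x$. Its central and outer coefficients are nonnegative, and at least one of them vanishes.

\emph{The outer coefficients are positive.} By \eqref{eq:system}, we may apply Lemma~\ref{lem:weak} to $H_\nu$ with the sign $+$ at $\pm A$, the pair $(+,-)$ at each positive interior point, and the pair $(-,+)$ at each other interior point. For either parity of $K$, this gives $\Nm(H_\nu)\ge2K-4$. Lemma~\ref{lem:outer} now applies. Hence it is the central coefficient that vanishes.

\emph{The central coefficient cannot vanish.} Let $\lambda\ge1$ be the largest of the ratios $b_x/b_x^\circ$ over the positive outer points, and put
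\begin{equation}
\nu^*=\nu+\lambda T^\circ\ne0 .
\end{equation}
If $K$ is even, each of $\pm x_1$ contributes at most one letter to the word of $\nu^*$. If $K$ is odd, the origin contributes none. Furthermore, if $x$ attains the largest ratio, then $b_{-x}+\lambda b_{-x}^\circ=0$, so $-x$ contributes at most one letter. The word thus has at most $2K-3$ letters, and
\begin{equation}\label{eq:upper}
\Nm(H_{\nu^*})\le2K-4 .
\end{equation}
On the other hand, $H_{\nu^*}$ vanishes at all interior points, and $H_{\nu^*}(\pm A)=(s\pm\lambda)G'(A)$. At the central points, $H_\nu'=0$ and $(H^\circ)'<0$. At an outer interior point $x$,
\begin{equation}
H_{\nu^*}'(x)=-D_x(sb_x+\lambda w_x)\le-D_x\bigl(\lambda b^\circ_x-|b_x|\bigr)\le0 .
\end{equation}
Hence \eqref{eq:lower} gives $\Nm(H_{\nu^*})\ge2K-3$, which contradicts \eqref{eq:upper}.

Finally, $\xi_k(A)>0$ exactly when $A>\bar A_{2k-1}$. Continuity across the thresholds and the limit at $\bar A_{2k-1}$ follow from Lemma~\ref{lem:KKT}. A continuous function with positive derivative outside a discrete set is strictly increasing.
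\end{proof}

\subsection{Distance from the Boundary}\label{sec:depth}

We now measure position by the \emph{depth} $A-x$. Let $\tilde\mu_A$, $\tilde g_A$, and $\tilde G_A$ denote $\mu_A$, $g_A$, and $G_A$ in this coordinate. Then $\tilde\mu_A$ lives on $[0,2A]$, with atoms at $d_k(A)=A-\xi_k(A)$.

\begin{thm}\label{thm:depth}
If $0<A<B$ and $1\le k<K(A)$, then $d_k(B)<d_{k+1}(A)$.
\end{thm}

\begin{proof}
Fix $A$. The inequalities hold at $B=A$. By weak continuity and Lemma~\ref{lem:structure}, each $d_k(B)$ is upper semicontinuous and left-continuous in $B$. If the claim fails, there is therefore a first $B>A$ at which it fails. At this amplitude,
\begin{equation}\label{eq:first}
d_i(B)\le d_{i+1}(A)\quad\text{for all } i<K(A),
\end{equation}
with equality for some $i=k$. Necessarily $k\ge2$.

Let $H=\tilde G_A-\tilde G_B=\phi*\log(\tilde g_B/\tilde g_A)$. List the atoms of both measures at positive depth in increasing order, writing $-$ for an atom of $\tilde\mu_A$ and $+$ for an atom of $\tilde\mu_B$. At a common atom, write $+$ first. Let $n$ be the number of sign changes in this list.

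We first show that $\Nm(H)\ge n$. On $[0,2A]$, Lemma~\ref{lem:KKT} gives $H\ge0$ at the atoms of $\tilde\mu_A$ and $H\le0$ at those of $\tilde\mu_B$. At a common atom in $(0,2A)$ we have $H=H'=0$. At a common atom at $2A$ we have $H=0$ and $H'>0$. So Lemma~\ref{lem:weak} applies to the negated list, truncated after the last atom of $\tilde\mu_A$. The truncation loses exactly one sign change. We regain it from $H(0)=0$, where either sign may be attached.

By \eqref{eq:first}, the entries for $d_k(A)$, $d_k(B)$, $d_{k+1}(A)$, and $d_{k+1}(B)$ are consecutive in the list, and they read $-,+,-,+$. The middle two have the same location, and exchanging them leaves $n-2$ sign changes. The signs of $\tilde\mu_B-\tilde\mu_A$ at positive depth form a subsequence of the exchanged list. Allowing for the atom at depth zero, two applications of Lemma~\ref{lem:karlin} give
\begin{equation}
\Nm(H)\le\scrS(\tilde g_B-\tilde g_A)\le\scrS(\tilde\mu_B-\tilde\mu_A)\le n-1 .
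\end{equation}
This is a contradiction.
\end{proof}

\begin{cor}
Each $\xi_k$ is an increasing homeomorphism from $(\bar A_{2k-1},\infty)$ onto $(0,\infty)$. Thus, for every $x>0$ and $k\ge1$, there is exactly one amplitude at which $x$ is the $k$th largest support point.
\end{cor}

\begin{proof}
Choose $A$ with $K(A)>k$. Theorem~\ref{thm:depth} gives $\xi_k(B)>B-2A$ for all $B>A$, so $\xi_k(B)\to\infty$. The rest follows from Theorem~\ref{thm:outward}.
\end{proof}

\section{Evolution of the Probability Masses}\label{sec:masses}

\subsection{Growth of the Inner Mass}\label{sec:inner}

Return to the notation of Section~\ref{sec:linear}. Let $\nu=(a_x,b_x)_x$ be the amplitude derivative, and write $q=q_\nu$ and $H=H_\nu$. Put $x_0=0$, $x_{m+1}=\infty$, and
\begin{equation}\label{eq:ck}
c_k=\frac12\,\frac{\rmd}{\rmd A}\,\mu_A\bigl([-x_k(A),x_k(A)]\bigr)=\frac12\sum_{|x|\le x_k}a_x,\qquad 0\le k\le m .
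\end{equation}

\begin{prop}\label{prop:inner}
On every open phase, $c_k>0$ for $1\le k\le m$. If $K$ is odd, then also $c_0>0$.
\end{prop}

\begin{proof}
The claim about $c_0$ is part of Theorem~\ref{thm:outward}. For $k=m$, \eqref{eq:system} gives
\begin{equation}\label{eq:cm}
c_m=\frac12\int q=\frac12\sum_xw_xH(x)=w_AG'(A)>0 .
\end{equation}
Suppose that $c_k\le0$ for some $1\le k<m$. Let $F$ be the odd signed measure that has an atom $b_{x_j}>0$ at each $x_j$, $1\le j\le m$, and density $-c_j$ on each $(x_j,x_{j+1})$, $0\le j\le m$. The function $E=\phi*F$ satisfies $E'=-q$ and $E(\infty)=-c_m$. For $\eta>0$, put $E_\eta=E+\eta\,\phi*\sgn$.

On $(0,\infty)$, the measure $F+\eta\sgn$ has at most $K$ blocks of constant sign. Since $c_k\le0$, the atoms at $x_k$ and $x_{k+1}$ and the interval between them belong to one block. This leaves at most $K-2$ blocks. By oddness and Lemma~\ref{lem:karlin},
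\begin{equation}\label{eq:Eupper}
\scrS(E_\eta)\le2K-5 .
\end{equation}

For a lower bound, split every atom $x$ of $P_A$ into two equal atoms at $x\pm\varepsilon$. Let $\Pi_z^\varepsilon(y)$ be the posterior probability, under the split law, that the input exceeds $z$. We take $z$ to be either the midpoint of two consecutive support points or an interior support point. Taylor expansion in $\varepsilon$ gives
\[
\Pi_z^\varepsilon(y)=\sum_{x>z}\frac{w_x\phi(y-x)}{g(y)}+\frac{\mu(\{z\})}{2}\,\bigl(1+\varepsilon(y-z)\bigr)\frac{\phi(y-z)}{g(y)}+O\bigl(\varepsilon^2(1+y^2)\bigr).
\]
Integration by parts gives $\int E\,\rmd\Pi_z^\varepsilon=-c_m+\int q\,\Pi_z^\varepsilon$. Hence, by \eqref{eq:system} and \eqref{eq:cm},
\begin{equation}
\int E\,\rmd\Pi_z^\varepsilon=\begin{cases}O(\varepsilon^2),&z\text{ a midpoint},\\ -\tfrac{\varepsilon}{2}w_zD_zb_z+O(\varepsilon^2),&z\text{ an interior support point.}\end{cases}
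\end{equation}
At a positive interior point, $D_zb_z>0$ by Lemma~\ref{lem:KKT} and Theorem~\ref{thm:outward}.

Next, $\int(\phi*\sgn)\,\rmd\Pi_z^0=1-\int 2\phi\,\Pi^0_z$ is strictly increasing over the midpoints $z$, and it is odd in $z$. It is therefore positive at the positive midpoints. Take $\eta=\varepsilon^{3/2}$ with $\varepsilon$ small. Then $\int E_\eta\,\rmd\Pi_z^\varepsilon$ is positive at each positive midpoint and negative at each positive interior support point. Also $E_\eta(\infty)<0$. These are $K-1$ alternating signs, and by oddness there are $2K-2$ on the whole line. Lemma~\ref{lem:tails} gives $\scrS(E_\eta)\ge2K-3$, which contradicts \eqref{eq:Eupper}.
\end{proof}

\begin{thm}\label{thm:weighted}
For every $r\ge0$, the function $A\mapsto\rme^{C(A)}\bigl(1-S_r(A)\bigr)$ vanishes where $K(A)\le r$ and is strictly increasing where $K(A)>r$.
\end{thm}

\begin{proof}
For $r=2j<K(A)$, Lemma~\ref{lem:structure} gives $W(A)(1-S_{2j}(A))=\mu_A([-x_{m-j},x_{m-j}])$. This quantity is continuous across the thresholds by Lemma~\ref{lem:KKT}. On each open phase its derivative is $2c_{m-j}$, which is positive by Proposition~\ref{prop:inner}. The case of odd $r$ follows from \eqref{eq:odd}.
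\end{proof}

\subsection{Majorization}\label{sec:major}

To remove the factor $\rme^{C(A)}$, we bound the growth of the outer mass. For $2k\le K(A)$, put
\begin{equation}
\tau_k(A)=\tilde\mu_A([0,d_k(A)])=\tfrac12W(A)S_{2k}(A).
\end{equation}

\begin{prop}\label{prop:tails}
There are absolute constants $A_0$ and $L_0\ge1$ such that, for $A_0\le A<B\le A+1$ and $2\le2k<K(A)$,
\begin{equation}
\tau_k(B)\le\bigl(1+L_0A^{-4/3}\bigr)\tau_k(A).
\end{equation}
\end{prop}

\begin{proof}
See Appendix~\ref{app:tails}.
\end{proof}

\begin{thm}\label{thm:major}
There is an absolute constant $L$ such that, for every $A>0$,
\begin{equation}
\bp(B)\prec\bp(A)\qquad\text{whenever }B\ge A+LA^{-1/3}.
\end{equation}
For such pairs, the R\'enyi entropy of $P_B$ is at least that of $P_A$ for every order in $[0,\infty]$. Moreover, $S_r(B)\le S_r(A)+O(A^{-4/3})$ uniformly over all $r$ and all $B>A$.
\end{thm}

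\begin{proof}
Enlarge $A_0$ as needed, and first let $A\ge A_0$ and $2L_0A^{-1/3}\le B-A\le1$. By claim 4 of Lemma~\ref{lem:large},
\begin{equation}
\frac{W(B)}{W(A)}\ge1+\frac{B-A}{2A}\ge1+L_0A^{-4/3}.
\end{equation}
Proposition~\ref{prop:tails} then gives $S_{2k}(B)\le S_{2k}(A)$ for $2k<K(A)$. For larger $k$ the right side equals one. By \eqref{eq:odd} and $K(B)\ge K(A)$, the inequality extends to odd indices.

For a general $B\ge A+2L_0A^{-1/3}$, divide $[A,B]$ into steps with lengths between $2L_0A^{-1/3}$ and $4L_0A^{-1/3}\le1$. The previous case applies to every step, and majorization is transitive.

Now let $A<A_0$. By Lemma~\ref{lem:large}, every mass of $P_B$ is $O(1/B)$, and hence at most $1/K(A_0)$ once $B$ exceeds an absolute constant. Then $S_r(B)\le r/K(A_0)\le S_r(A)$ for $r\le K(A)$. Since $B\ge LA_0^{-1/3}$, this case is covered by choosing $L\ge2L_0$ large enough.

The statement on entropies follows from their Schur concavity. For the last statement, we may assume that $A$ is large and that $B<A+LA^{-1/3}$. Theorem~\ref{thm:weighted} then gives $S_r(B)-S_r(A)\le1-W(A)/W(B)=O(A^{-4/3})$.
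\end{proof}

Since $K(A)$ has order $A^{4/3}$, consecutive thresholds near $A$ are on average a distance of order $A^{-1/3}$ apart. Thus the window left open by Theorem~\ref{thm:major} is a bounded number of average phases long.

\section{Conclusion and Outlook}

The support of the CAID consists of global branches that start at the origin, move strictly outward, and keep pace with the boundary to within one spacing. The mass inside each branch increases after multiplication by $\rme^{C(A)}$. The probability masses themselves are ordered by majorization as soon as the two amplitudes differ by $LA^{-1/3}$.

Two questions remain. First, our constant $L$ is not explicit, because it depends on the limit in claim 5 of Lemma~\ref{lem:large}. Second, the full conjecture \eqref{eq:conj} is equivalent to the inequalities
\begin{equation}
2c_k\ge C'(A)\,\mu_A([-x_k,x_k]),\qquad0\le k\le m,
\end{equation}
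on every open phase. Proposition~\ref{prop:inner} gives them only with zero on the right side.

\appendix

\section{Proof of Lemma~\ref{lem:tails}}\label{app:lemtails}

Each $\Pi_k$ increases from $0$ to $1$. Fix a grid $y_0<\dots<y_J$, and let $\Delta$ be the matrix with entries $\Pi_k(y_j)-\Pi_k(y_{j-1})$. Consider its minor with rows $k_1<\dots<k_n$ and $n$ consecutive columns. This minor equals the $(n+1)\times(n+1)$ determinant whose rows are $1,\Pi_{k_1},\dots,\Pi_{k_n}$, evaluated at the corresponding $n+1$ grid points.

Subtract from each row the next one. The rows become the posterior probabilities of $n+1$ consecutive blocks of atoms. By multilinearity, the determinant is a sum of positive multiples of determinants $\det[\rme^{z_{l_i}y_j}]$ with $l_0<\dots<l_n$. These are positive, so $\Delta$ is strictly totally positive by Fekete's criterion \cite{Karlin}.

The block-diagonal matrix $\mathrm{diag}(1,\Delta,1)$ therefore has nonnegative minors, and it does not increase the number of sign changes of a vector \cite{Karlin}. Apply it to $(E(-\infty),E(y_1),\dots,E(y_J),E(\infty))$, which has at most $\scrS(E)$ sign changes. As the grid is refined and exhausts $\bbR$, the image converges to the sequence in the lemma. \qed

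\section{Proof of Proposition~\ref{prop:tails}}\label{app:tails}

Throughout, $A$ is large and $A<B\le A+1$. A quantity is \emph{negligible} if it is $O(\rme^{-cA^{2/3}})$ for some $c>0$. We treat depths below and above $\delta A$ separately, where $\delta$ is a small absolute constant fixed in Section~\ref{app:shallow}.

\subsection{Testing in a Gaussian Window}

The following computation is taken from the proof of \cite[Lemma~3.1]{FZGW}.

\begin{lem}\label{lem:window}
Let $\lambda$ be a signed measure with total variation $O(A)$ on every unit interval, and suppose that $\phi*\lambda$ is uniformly negligible on an interval $J$. There are $\kappa,c_1>0$, depending only on the exponent in this hypothesis, with the following property. If $\dist(t,\bbR\setminus J)\ge A^{1/3}$ and $\psi(x)=\int\rme^{\rmi\omega x}\rho(\rmd\omega)$, then
\begin{equation}
\Bigl|\int\rme^{-(x-t)^2/4}\psi(x)\,\lambda(\rmd x)\Bigr|\le\rme^{-c_1A^{2/3}}|\rho|(\bbR)+O(A)\,|\rho|\bigl(\{|\omega|>\kappa A^{1/3}\}\bigr).
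\end{equation}
\end{lem}

\begin{proof}
Gaussian integration gives
\[
\int\rme^{-(y-t)^2/2+2\rmi\omega y}(\phi*\lambda)(y)\,\rmd y=2^{-1/2}\rme^{-\omega^2+\rmi\omega t}\int\rme^{-(x-t)^2/4+\rmi\omega x}\lambda(\rmd x).
\]
The left side is negligible, uniformly in $\omega$. For small $\kappa$, the last integral is therefore negligible when $|\omega|\le\kappa A^{1/3}$. It is $O(A)$ for all $\omega$. Now integrate against $\rho$.
\end{proof}

\subsection{The Output Densities Agree Near the Boundary}

Put $\lambda=\tilde\mu_B-\tilde\mu_A$, $\ell=\log(\tilde g_B/\tilde g_A)$, and $\chi(s)=\int_{-\infty}^A\phi(s-t)\,\rmd t$. Since $\phi*\ell=\tilde G_A-\tilde G_B$, Lemma~\ref{lem:KKT} gives
\begin{equation}\label{eq:energy}
\int\ell\,\bigl(\phi*(\chi\lambda)\bigr)=\int\chi\tilde G_A\,\rmd\tilde\mu_B+\int\chi\tilde G_B\,\rmd\tilde\mu_A\le\int_{(2A,2B]}\chi\tilde G_A\,\rmd\tilde\mu_B=O(\rme^{-A^2/2}).
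\end{equation}
We claim that replacing $\phi*(\chi\lambda)$ by $\chi\,(\phi*\lambda)$ changes the left side negligibly.

On the region $|y-A|\ge A/4$, the change is at most
\[
\iint|\ell(y)|\,\phi(y-s)\,|\chi(s)-\chi(y)|\,|\lambda|(\rmd s)\,\rmd y .
\]
By Lemma~\ref{lem:large}, $|\ell(y)|=O(1+(y-s)^2)$ here, and $|\lambda|(\bbR)=O(A)$. Either $|y-s|>A/8$, or $|\chi(s)-\chi(y)|\le\rme^{-A^2/128}$. The integral is therefore negligible.

On the region $|y-A|<A/4$, the function $\ell$ is bounded, and $\phi*\lambda$ is negligible on $J=[A/2,3A/2]$ by claim 2 of Lemma~\ref{lem:large}. Apply Lemma~\ref{lem:window} with $t=y$ and $\psi(s)=\rme^{-(s-y)^2/4}\chi(s)$. This $\psi$ is a mixture of Gaussian densities of variance $2/3$ with bounded total weight, so its Fourier transform is $O(\rme^{-\omega^2/3})$. Hence $(\phi*(\chi\lambda))(y)$ is negligible too, and the claim follows.

Now $\ell\,(\phi*\lambda)=\ell\,(\tilde g_B-\tilde g_A)\ge(\tilde g_B-\tilde g_A)^2/M$, and $\chi\ge1/2$ on $(-\infty,A]$. By \eqref{eq:energy}, $\int_{-\infty}^A(\tilde g_B-\tilde g_A)^2$ is negligible. Define the step function
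\[
\Lambda(s)=\lambda((-\infty,s])=O(A).
\]
Using the Cauchy--Schwarz inequality on $[-A,A]$ and the Gaussian tail below $-A$, we conclude that
\begin{equation}\label{eq:smooth}
(\phi*\Lambda)(y)=\int_{-\infty}^y(\tilde g_B-\tilde g_A)\quad\text{is uniformly negligible for } y\le A .
\end{equation}

\subsection{Points of Depth at Most $\delta A$}\label{app:shallow}

By \eqref{eq:smooth}, Lemma~\ref{lem:window} applies to $\Lambda(s)\,\rmd s$ on $J=(-\infty,A]$, with absolute constants $\kappa$ and $c_1$. Fix $\delta\in(0,1/4)$ such that $5\delta^{1/3}\le\kappa$ and $24\delta^{1/3}<\min\{c_1,1/4\}$. Put
\[
\gamma=(\delta A)^{-1/3},\qquad R=A^{1/3}.
\]
For each of $\tilde\mu_A$ and $\tilde\mu_B$, claim 3 of Lemma~\ref{lem:large} provides an atom of depth $(3\delta+o(1))A$. Apply claim 5 to that atom, and note that $3^{1/3}c_*<1$. By the monotonicity in Lemma~\ref{lem:structure}, all masses and spacings of either measure at depths up to $2\delta A$ are at least $\gamma$.

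Let $t\in[0,\delta A+1]$ be at distance at least $\gamma/4$ from all atoms of both measures. We show that $\Lambda(t)$ is negligible. Choose distinct atoms $z_1,\dots,z_n\in(t-R,t+R)$ such that $\Lambda(s)\prod_i(s-z_i)$ has constant sign, in the weak sense, on this interval. Then $\Lambda\psi$ has the same property, where
\[
\psi(s)=\prod_{i=1}^n\frac{\sin((s-z_i)/R)}{\sin((t-z_i)/R)} .
\]
We have $n\le4R/\gamma+2$, so the frequencies of $\psi$ are at most $n/R\le\kappa A^{1/3}$.

For $r\ge\gamma/4$, at most $4r/\gamma+2\le12r/\gamma$ atoms lie within distance $r$ of $t$. Hence the $j$th closest $z_i$ is at distance at least $j\gamma/12$. The Fourier measure $\rho$ of $\psi$ therefore satisfies
\[
\sup|\psi|\le|\rho|(\bbR)\le\prod_{i=1}^n\frac{2R}{|t-z_i|}\le\frac{(24R/\gamma)^n}{n!}\le\exp\bigl(24\delta^{1/3}A^{2/3}\bigr).
\]
Apply Lemma~\ref{lem:window}, and bound the region $|s-t|\ge R$ by the Gaussian factor. This gives
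\[
\int_{|s-t|<R}\rme^{-(s-t)^2/4}|\Lambda\psi|\,\rmd s\le|\rho|(\bbR)\Bigl(\rme^{-c_1A^{2/3}}+O\bigl(A\rme^{-A^{2/3}/4}\bigr)\Bigr),
\]
which is negligible by the choice of $\delta$. On $|s-t|\le A^{-2}$, the function $\Lambda$ is constant and $|\psi'/\psi|\le8n/\gamma=O(A)$. Since $\psi(t)=1$, we have $\psi\ge1/2$ there. Hence $\Lambda(t)$ is negligible.

Now let $d_k(A)\le\delta A$. The atoms of $\tilde\mu_B$ are $\gamma$-separated, so for each $j\le k$ there is an admissible point
\[
t_j\in[d_j(A)+\gamma/4,\ d_j(A)+3\gamma/4].
\]
At this point $\tilde\mu_B([0,t_j])=\tau_j(A)+\Lambda(t_j)$. Since $\tau_j(A)-\tau_{j-1}(A)\ge\gamma$, each interval $(t_{j-1},t_j]$ contains an atom of $\tilde\mu_B$, and so does $[0,t_1]$. Thus $d_k(B)\le t_k$, and
\[
\tau_k(B)\le\tau_k(A)+\Lambda(t_k).
\]
As $\tau_k(A)\ge\gamma$, this proves the proposition for these $k$.

\subsection{Points of Depth Greater Than $\delta A$}

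We first show that, uniformly over intervals $I\subset[-(1-\delta/2)A,(1-\delta/2)A]$,
\begin{equation}\label{eq:interval}
\mu_A(I)=|I|+O(A^{-1/3}).
\end{equation}
Let $\lambda_0=\mu_A-\rmd x$. By Lemma~\ref{lem:large}, $\phi*\lambda_0=g_A-1$ is negligible on $|y|\le(1-\delta/8)A$. Let $\kappa'$ be the resulting constant in Lemma~\ref{lem:window}, and put $\Omega=\kappa'A^{1/3}$. Selberg's functions \cite{Vaaler} have Fourier transforms supported in $[-\Omega,\Omega]$ and satisfy
\[
\psi^-\le\mathbf 1_I\le\psi^+,\qquad\int|\psi^\pm-\mathbf 1_I|=\frac{2\pi}{\Omega},\qquad\psi^\pm(x)=O\bigl((1+\Omega\dist(x,I))^{-2}\bigr).
\]
Their Fourier measures have total variation $O(A^2)$. Write
\[
\int\psi^\pm\,\rmd\lambda_0=\frac1{\sqrt{4\pi}}\iint\rme^{-(x-t)^2/4}\psi^\pm(x)\,\lambda_0(\rmd x)\,\rmd t .
\]
The range $|t|\le(1-\delta/4)A$ contributes negligibly by Lemma~\ref{lem:window}. For the remaining $t$, the points $x$ within $\delta A/8$ of $I$ contribute negligibly because of the Gaussian factor. The other $x$ contribute $O(1/A)$, by the decay of $\psi^\pm$ and the bounded variation of $\lambda_0$ on unit intervals. This proves \eqref{eq:interval}.

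By symmetry, \eqref{eq:interval}, and claim 4 of Lemma~\ref{lem:large},
\[
\tilde\mu_A([0,d])=\tfrac12W(A)-(A-d)+O(A^{-1/3})=d+\alpha+O(A^{-1/3})\qquad\text{for }\delta A/2\le d\le A .
\]
The same holds with $B$ in place of $A$.

Let $d_k(A)>\delta A$ and $2k<K(A)$. Then $d_{k+1}(A)\le A$, and $d_{k+1}(A)-d_k(A)=O(A^{-1/3})$ by claim 3 of Lemma~\ref{lem:large}. Theorem~\ref{thm:depth} now gives
\[
\tau_k(B)\le\tilde\mu_B([0,d_{k+1}(A)])=d_k(A)+\alpha+O(A^{-1/3})=\tau_k(A)+O(A^{-1/3}).
\]
Since $\tau_k(A)\ge\delta A/2$, the proposition follows. \qed

\end{document}
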